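\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dd}{\mathrm d}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\Lie}{\mathcal L}
\newcommand{\KK}{\mathbf K}
\newcommand{\mf}{\mathfrak}
\newcommand{\eps}{\varepsilon}
\newcommand{\wdt}{\widetilde}

\newtheorem{enonce}{}[section]
\newtheorem{de}[enonce]{Definition}
\newtheorem{notation}[enonce]{Notation}
\newtheorem{lem}[enonce]{Lemma}
\newtheorem{prop}[enonce]{Proposition}
\newtheorem{cor}[enonce]{Corollary}
\newtheorem{te}[enonce]{Theorem}
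\theorembodyfont{\rmfamily}
\newtheorem{rem}[enonce]{Remark}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hspace*{\fill}$\Box$\medskip}

\title{Affine transformations of compact Lorentzian manifolds\\ of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the affine group of a compact indecomposable Lorentzian manifold of dimension $n\geq3$, modulo its isometry group, is $\R$ or $\Z^k$ with $k\leq n-1$. All these groups occur, and the manifolds with $k=n-1$ are explicit plane waves on tori. On an arbitrary compact Lorentzian $n$-manifold, the Killing fields have codimension at most $\lfloor (n-1)/2\rfloor$ among the affine vector fields, and this bound is optimal too.
\end{abstract}

\section{Introduction}

The isometry group $\Isom(g)$ of a compact Lorentzian manifold $(M,g)$ is contained in the group $\Aff(g)$ of automorphisms of its Levi-Civita connection $D$. We address two questions, in every dimension $n\geq 3$:\medskip

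-- which groups arise as $\Aff(g)/\Isom(g)$?\medskip

-- how large can this quotient be, and on which manifolds is it largest?\medskip

For a compact Riemannian manifold the quotient is discrete by a theorem of Yano \cite{Ya}, and Zeghib \cite{Ze} related it to the flat factor of the universal cover. In Lorentzian signature, parallel lightlike vector fields are a second source of affine maps. Boubel and Mounoud \cite{BM} analysed it completely for $n=3$. They proved that, for an indecomposable $3$-manifold, the quotient is trivial, $\Z$, $\Z^2$ or $\R$, and listed the metrics in each case \cite[Theorem 7.3]{BM}. Their proof goes through normal forms, which come from the classification of Killing fields and Riemannian flows on $3$-manifolds. In higher dimension they gave examples. To our knowledge the quotient has not been determined for any $n\geq4$.

Compact manifolds with a parallel lightlike field have been studied from other viewpoints. Leistner and Schliebner \cite{LS} described the universal cover of compact pp-waves. Mehidi and Zeghib \cite{MZ} proved geodesic completeness in general and investigated the parallel flow; see \cite{HKMZ} for locally homogeneous plane waves. Frances \cite[\S 2]{Fr} showed that a finitely generated discrete group of \emph{isometries} commuting with a lightlike Killing field has polynomial growth of degree at most $n-2$. A growth estimate alone does not exclude quotients such as $\Q$ or $\Z[1/2]$. One also needs compact generation, which \cite{Fr} points out as unknown even for the isometry group of a general compact Lorentzian manifold.\medskip

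{\bf The results.} If $(M,g)$ is indecomposable, we prove that $\Isom(g)$ is normal in $\Aff(g)$ and that
$$\Aff(g)/\Isom(g)\ \text{ is one of the groups }\ \{0\},\ \Z,\ \Z^2,\ \dots,\ \Z^{n-1},\ \R .$$
Each of them occurs in each dimension. The group $\Z^{n-1}$ is rigid: it forces $M$ to be a torus with a metric $2\,\dd x\,\dd z+\sum h_{ij}(z)\dd y_i\dd y_j$, subject to explicit arithmetic conditions. The list remains valid, up to finite index, for decomposable manifolds with no flat spacelike factor. Finally, with no assumption on the holonomy, we obtain a sharp Lorentzian form of Yano's theorem:
$$\dim\Aff(g)-\dim\Isom(g)\leq\lfloor (n-1)/2\rfloor .$$
{\em The precise statements are Theorems \ref{th_list}, \ref{th_max} and \ref{th_general}, in Section \ref{results}.} On the way we show that every closed group of isometries fixing a parallel lightlike field is compactly generated.\medskip

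{\bf Plan.} Section \ref{reduction} shows that the relevant affine maps preserve a parallel lightlike field. Section \ref{generation} proves compact generation and Section \ref{rank} bounds the rank. Sections \ref{tori} and \ref{maximal} treat the equality case, and Section \ref{fields} the affine vector fields. The theorems are assembled in Section \ref{results}, and Section \ref{examples} shows that they are optimal.\medskip

\noindent{\bf Conventions.} The manifold $(M,g)$ is smooth, connected, compact, without boundary, of dimension $n=m+2\geq3$; its curvature is $R$. If $X$ is a parallel lightlike field, $\Phi^t$ is its flow, $\omega=X^\flat$ and $\omega^2=\omega\otimes\omega$. For $v\in X^\perp$ we put $|v|=g(v,v)^{1/2}$, which is a Euclidean norm on $X^\perp/\R X$. Recall that a diffeomorphism $\varphi$, or a vector field $K$, is affine if and only if $\varphi^*g$, respectively $\Lie_Kg$, is parallel. The Lie group $\Aff(g)$ acts freely and properly on the frame bundle \cite{Ko}. It preserves the volume density, since the total volume is finite.

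\section{Reduction to maps preserving a lightlike field}\label{reduction}

\begin{de}
As in \cite{BM}, $(M,g)$ is \emph{indecomposable} if $0$ and $TM$ are its only non degenerate parallel subbundles. A \emph{Euclidean factor} is a non zero spacelike parallel subbundle on which $D$ is flat.
\end{de}

These notions refer to the full holonomy group, so an indecomposable manifold may be locally a product, or even flat.

\begin{notation}
Let $X$ be a parallel lightlike vector field, possibly defined only up to sign. We denote by $\Aff_X(g)$ the closed subgroup of $\Aff(g)$ of those $\varphi$ such that
$$\varphi_*X=\pm X\quad\text{and}\quad\varphi^*g=g+\CC(\varphi)\,\omega^2\quad\text{for some }\CC(\varphi)\in\R.$$
The map $\CC:\Aff_X(g)\to\R$ is a continuous morphism, with kernel $\Aff_X(g)\cap\Isom(g)$.
\end{notation}

We start with linear algebra, adapted from \cite[Lemma 2.6]{BM}.

\begin{lem}\label{algebra}
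Let $L$ be a Lorentzian vector space of dimension at least $3$, and $\mathcal H\subset\mathrm O(L)$ a group preserving no non degenerate subspace but $0$ and $L$. Then $\mathcal H$ preserves at most one line. Any self adjoint $E$ commuting with $\mathcal H$ equals $a\Id$ or $a\Id\pm X^\flat\otimes X$, where $X$ is lightlike and fixed by $\mathcal H$ up to sign.
\end{lem}
\begin{proof}
Invariant lines are lightlike, and two of them would span a non degenerate plane. If $E$ had no real eigenvalue it would preserve a plane, which could be neither degenerate nor spacelike. The orthogonal of this plane would be spacelike, hence would contain an eigenvector. So $E$ has a real eigenvalue $a$. Its generalized eigenspace is non degenerate, hence $E=a\Id+N$ with $N$ nilpotent.

Suppose $N\neq0$. The space $\im N\cap\ker N$ is non zero and totally isotropic, so $N$ has exactly one Jordan block of size $s\geq2$. If $s\geq4$, then $\im N^{s-2}$ is a totally isotropic plane, which is impossible. If $s=3$, then $(Nu,Nv)\mapsto g(u,Nv)$ is a non degenerate invariant form on the plane $\im N$. The line $\im N^2$ is isotropic for it, and the other isotropic line is a second invariant line. Thus $s=2$ and $N=\pm X^\flat\otimes X$.
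\end{proof}

The next statement will prevent affine maps from dilating $X$.

\begin{prop}\label{dilation}
Let $X$ be a parallel lightlike field on $M$, and $\varphi$ a diffeomorphism such that $\varphi^*g=g+C\omega^2$ and $\varphi_*X=\lambda X$, where $C,\lambda$ are constants and $|\lambda|\neq1$. Then there is a parallel vector field $Z$ with $g(X,Z)=1$.
\end{prop}
\begin{proof}
We have $\varphi^*\omega=\lambda^{-1}\omega$, so $\varphi$ preserves one of the metrics $g+c\,\omega^2$. These have the same connection and the same form $X^\flat$. We may thus assume that $\varphi$ is an isometry and, taking a power, that $0<\lambda<1$.

A lightlike vector $Z$ with $\omega(Z)=1$ is determined by its class modulo $X$. Take a smooth field $Z_0$ of such vectors and set $Z_k=\lambda^k\varphi^k_*Z_0$. As $\sup|Z_{k+1}-Z_k|=\lambda^k\sup|Z_1-Z_0|$, the $Z_k$ converge uniformly to a continuous lightlike field $Z$, with $\omega(Z)=1$ and $\varphi_*Z=\lambda^{-1}Z$. Put $\alpha=Z^\flat$ and $F=X^\perp\cap Z^\perp$. The bundle $F$ is spacelike and $\varphi$-invariant. For $v=\alpha(v)X+v'+\omega(v)Z$ with $v'\in F$, we have
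$$\lambda^k\varphi_*^{-k}v=\alpha(v)X+\lambda^k\varphi_*^{-k}v'+\lambda^{2k}\omega(v)Z.$$
Hence $|D_vZ_k|=|D_{\lambda^k\varphi_*^{-k}v}Z_0|\leq\kappa|\alpha(v)|+O(\lambda^k)$ with $\kappa=\sup|D_XZ_0|$, uniformly for bounded $v$. Integrate along a $C^1$ curve $c:[a,b]\to M$, with parallel transport $\tau_c$, and let $k\to\infty$:
\begin{equation}\label{estimate}
|Z(c(b))-\tau_cZ(c(a))|\leq\kappa\int_a^b|\alpha(\dot c)|.
\end{equation}
If $c$ is a geodesic orthogonal to $X$, this gives $|\alpha(\dot c(b))-\alpha(\dot c(a))|\leq\kappa|\dot c|\int_a^b|\alpha(\dot c)|$. By Gronwall's lemma, a geodesic tangent to $F$ at one point is tangent to $F$ everywhere. It is then complete, because its velocity stays in a compact set.

Let $c$ be such a geodesic and $\sigma(s,t)=\Phi^t(c(s))$. Both $\partial_s\sigma$ and $\partial_t\sigma$ are parallel along $\sigma$, so $\sigma$ maps the lines of $\R^2$ to geodesics orthogonal to $X$. Therefore the line through any point, directed by $\ker\sigma^*\alpha$, is everywhere tangent to this kernel. It cannot cross the axis $\{t=0\}$, along which the kernel is $\R\partial_s$, so it is horizontal. This shows that $\Phi^t$ preserves $F$, hence $Z$ and $\alpha$.

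Finally let $c$ be any smooth curve, and $c_1(s)=\Phi^{u(s)}(c(s))$ with $u'=-\alpha(\dot c)$. Then $\alpha(\dot c_1)=0$, so $Z$ is parallel along $c_1$ by \eqref{estimate}. Since $DX=0$, the maps $\dd\Phi^{u(s)}$ identify parallel fields along $c$ and along $c_1$. So $Z$ is parallel along $c$.
\end{proof}

\begin{prop}\label{reduce}
{\bf (i)} Let $(M,g)$ be indecomposable. If it has a parallel lightlike field $X$, defined up to sign, then $\Aff(g)=\Aff_X(g)$. Otherwise $\Aff(g)=\Isom(g)$.

{\bf (ii)} If $(M,g)$ has no Euclidean factor, then either $\Isom(g)$ or some $\Aff_X(g)$ has finite index in $\Aff(g)$.
\end{prop}
\begin{proof}
For $\varphi\in\Aff(g)$ write $\varphi^*g=g(E\cdot,\cdot)$. The endomorphism $E$ is parallel and self adjoint, with determinant $1$.

(i) Apply Lemma \ref{algebra} to the holonomy group. The determinant gives $a=\pm1$ and the signature gives $a=1$. This settles the case where there is no $X$. Otherwise $\R X$ is the only parallel line field, so $\varphi^*g-g\in\R\omega^2$ and $\varphi_*X=\pm\lambda X$ with $\lambda>0$ constant. Suppose $\lambda\neq1$. Proposition \ref{dilation} provides a parallel field $Z$ with $g(X,Z)=1$, on the cover of degree at most $2$ where $X$ is defined. If this cover has a deck involution $\iota$, replace $Z$ by $(Z-\iota_*Z)/2$. Then $\R Z$ is a second parallel line field on $M$, which is absurd.

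(ii) Let $L$ be a parallel subbundle containing timelike vectors, of minimal rank. It is non degenerate and has no non trivial non degenerate parallel subbundle. Let $\mf{hol}$ be the holonomy algebra at a point $x$. An irreducible $\mf{hol}$-submodule $N\subset T_xM$ of dimension at least $2$ is non degenerate. By the de Rham--Wu splitting \cite{Wu}, $\mf{hol}$ is then the sum of an ideal $\mf h_N$ acting only on $N$ and an ideal acting only on $N^\perp$. So these submodules are pairwise orthogonal, hence finite in number, and $E$ preserves each $N=\mf h_NT_xM$. As there is no Euclidean factor, every parallel subbundle of $L^\perp$ is a sum of such submodules. Thus a subgroup of finite index of $\Aff(g)$ preserves all the parallel subbundles of $L^\perp$. Let $\varphi$ belong to it. Since $E$ preserves $L^\perp$, $\varphi$ also preserves $L$.

On a minimal parallel subbundle $F\subset L^\perp$, $E$ is a positive scalar $a$. The norm of $R|_F\in\Lambda^2F^*\otimes\operatorname{End}F$ has a positive maximum on $M$, and $\varphi$ multiplies it by $a^{\pm1}$. So $a=1$, and $\det E|_L=1$. If $L$ has rank $1$, then $E=\Id$. If it has rank $2$, its holonomy fixes no timelike line, so contains a hyperbolic element of $\mathrm O(1,1)$. Then $E|_L=\pm\Id$, and the sign is $+$ on a subgroup of index at most $2$. If the rank is at least $3$, we argue on $L$ as in (i), projecting $Z$ orthogonally to $L$.
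\end{proof}

\begin{rem}\label{covers}
(a) When $X$ is globally defined we set $G=\{\varphi\in\Aff_X(g):\varphi_*X=X\}$, a subgroup of index at most $2$. When it is not, lifting identifies $\Aff_X(g)$ with a closed subgroup of the group $G$ of a double cover.

(b) Let $M'\to M$ be a finite cover. A finite index subgroup of $\Aff_X(g)$ lifts to $M'$, because $\pi_1(M)$ has finitely many subgroups of a given index. Moreover, $\im\CC=\R$ if and only if some vector field $K$ satisfies $[K,X]=0$ and $\Lie_Kg=\omega^2$. By averaging over the fibres, this holds on $M'$ if and only if it holds on $M$.
\end{rem}

{\bf In Sections \ref{generation} to \ref{maximal}, $X$ is a globally defined parallel lightlike field, unless otherwise stated, and $(M,g)$ may be decomposable.}

\section{Compact generation}\label{generation}

The aim of this section is:

\begin{prop}\label{cg}
Every closed subgroup of $G$ is compactly generated.
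\end{prop}

We restrict the action to a level set of the curvature and its derivatives. This device comes from Gromov's theory \cite{Gr}. For isometries, it was used to produce compact locally homogeneous submanifolds in \cite{Fr} and \cite{MZ}, and the role of the nilradical appears in \cite{MZ}. We need an affine version, which we prove directly.

Let $P$ be the bundle of frames $(X,Y_1,\dots,Y_m,Z)$ in which the $Y_i$ are orthonormal and orthogonal to $X$ and $Z$, and $\omega(Z)=1$. \emph{No condition is put on $g(Z,Z)$}, so that $G$ acts on $P$. The structure group is $H=\mathrm O(m)\ltimes U$, where $U\simeq\R^{m+1}$ is the abelian unipotent group of the maps
$$X\mapsto X,\qquad Y_i\mapsto Y_i-p_iX,\qquad Z\mapsto Z+\textstyle\sum p_iY_i+cX .$$
The solder form and the connection form make up a $G$-invariant coframe $\varpi:TP\to\R^n\rtimes\mf h$. For $a\in\R^n\rtimes\mf h$, let $\bar a$ be its component in $\R^n$, and $\hat a=\varpi^{-1}(a)$ the corresponding vector field. The structure equations read
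\begin{equation}\label{structure}
\varpi_p([\hat a,\hat b])=[a,b]-R_p(\bar a,\bar b),
\end{equation}
where $R_p$ is the curvature expressed in the frame $p$.

\begin{lem}\label{level}
There are a non empty closed $G$-invariant submanifold $P_1\subset P$, a subspace $\mf k\subset\R^n\rtimes\mf h$ and a closed connected subgroup $U_1\subset U$ such that:

{\bf (i)} the fields $\hat a$, $a\in\mf k$, trivialize $TP_1$ and form a Lie algebra on $P_1$, still denoted by $\mf k$;

{\bf (ii)} $U_1$ preserves $P_1$, and $P_1/U_1$ is compact;

{\bf (iii)} the Lie algebra $\mf u_1$ of $U_1$ lies in a nilpotent ideal $\mf n$ of $\mf k$.
\end{lem}
\begin{proof}
Let $\kappa_j(p)$ be the list of the components of $R,DR,\dots,D^jR$ in the frame $p$, with $R$ of type $(1,3)$. The map $\kappa_j$ is $G$-invariant and $H$-equivariant, and each derivative $\hat a\cdot\kappa_j$ is a linear function of $\kappa_{j+1}$. Choose $j$ and $p_0$ so that the rank $r$ of $\kappa_j$ at $p_0$ is the largest possible, over all indices and points. On the open set $O$ where $\kappa_j$ has rank $r$, the differentials of $\kappa_j$ and $\kappa_{j+1}$ have the same kernel. Put $w=\kappa_{j+1}(p_0)$ and $P_1=\kappa_{j+1}^{-1}(w)$. The subspace $\mf k=\varpi(\ker\dd_p\kappa_j)$ is the same for all $p\in P_1$, being determined by $w$. Hence $P_1\subset O$, and $P_1$ is a submanifold with tangent bundle $\varpi^{-1}(\mf k)$. As $R_p$ is constant on $P_1$, \eqref{structure} gives (i).

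Let $U_1$ be the stabilizer of $w$ in $U$. It is algebraic and unipotent, hence connected. The orbits of a unipotent linear group are closed \cite{Ro}, so the orbit map $uU_1\mapsto u\cdot w$ is proper. Now $P=SU$ for some compact set $S$. If $su\in P_1$ with $s\in S$, then $u\cdot w\in\kappa_{j+1}(S)$, so $u$ is bounded modulo $U_1$. This proves (ii).

Let $e_0\in\R^n$ correspond to $X$, and put
$$\mf k'=\{a\in\mf k:\bar a\in e_0^\perp\},\qquad \mf j=\mf k\cap(\R e_0\oplus\mf u)\supset\mf u_1 .$$
We have $\mf h\R^n\subset e_0^\perp$, $\mf he_0=0$, $\mf ue_0^\perp\subset\R e_0$ and $R_p(e_0,\cdot)=0$. By \eqref{structure}, $\mf k'$ is an ideal of $\mf k$ and $\mf j$ is an abelian ideal of $\mf k'$. So $\mf j$ lies in the nilradical $\mf n$ of $\mf k'$. The nilradical is stable under derivations, so it is an ideal of $\mf k$.
\end{proof}

\begin{lem}\label{complete}
The fields $\hat a$, $a\in\mf k$, are complete on $P_1$.
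\end{lem}
\begin{proof}
Set $\mf k_0=\mf k$, $\mf k_1=\mf n$ and $\mf k_{i+1}=[\mf n,\mf k_i]$ for $i\geq1$. These ideals of $\mf k$ decrease to $0$, and $[\mf u_1,\mf k_i]\subset\mf k_{i+1}$. Let $\KK$ be the simply connected group with Lie algebra $\mf k$. Its connected normal subgroups $\KK_i$ are closed and simply connected.

We argue by descending induction. Assume that the fields of $\mf k_{i+1}$ are complete. By Palais' theorem \cite{Pa} they integrate to a right action of $\KK_{i+1}$, in which $k$ pulls $\varpi$ back to $\operatorname{Ad}(k^{-1})\varpi$. Take $a\in\mf k_i$. The principal bundle $P_1\to P_1/U_1$ has a section, as $U_1$ is contractible. Let $A$ be the $U_1$-invariant vector field equal to $\hat a$ along this section. It is complete by Lemma \ref{level}(ii), and $\varpi(A)$ takes its values in $\operatorname{Ad}(U_1)a\subset a+\mf k_{i+1}$.

Let $c:\R\to P_1$ be any orbit of $A$, and solve $b^{-1}\dot b=\varpi(\dot c)$, $b(0)=1$, in $\KK$. Then $k(t)=b(t)^{-1}\exp(ta)$ belongs to $\KK_{i+1}$, and
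$$\varpi\Big(\frac{\dd}{\dd t}\,c(t)k(t)\Big)=\operatorname{Ad}(k^{-1})(b^{-1}\dot b)+k^{-1}\dot k=a.$$
So $c(t)k(t)$ is an orbit of $\hat a$ through $c(0)$, defined for all $t$.
\end{proof}

We use two known facts about a connected Lie group $\KK$.\medskip

-- (Auslander, see \cite[Theorem 8.24]{Ra}.) Let $N$ be a closed connected solvable normal subgroup, and $\Lambda$ a closed subgroup with solvable identity component. Then the identity component of $\overline{\Lambda N}$ is solvable.\medskip

-- (See \cite{HN}.) Every closed solvable subgroup of $\KK$ is compactly generated.\medskip

\noindent{\bf Proof of Proposition \ref{cg}.} Let $G'\subset G$ be closed. As $P_1$ has finitely many components, we may pass to a finite index subgroup and assume that $G'$ preserves the component $P_0$ of $p_0$. By Lemma \ref{complete}, $\KK$ acts transitively on $P_0$ on the right, and this action commutes with $G'$. The stabilizer $\Delta$ of $p_0$ is discrete. By Lemma \ref{level}, $\KK=\Delta\KK_1S$ for some compact set $S$. Since $G'$ acts freely and properly,
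$$\Lambda=\{k\in\KK:p_0k\in G'p_0\}$$
is a closed subgroup, and the relation $p_0k=\varphi p_0$ defines a continuous surjective morphism $\Lambda\to G'$ with kernel $\Delta$. It is enough to prove that $\Lambda$ is compactly generated.

Let $\mf s$ be the quotient of the Lie algebra of $\Lambda$ by its radical, and $\Lambda_1$ the kernel of the action of $\Lambda$ on $\mf s$. Then $\Lambda/\Lambda_1$ is an open subgroup of $\operatorname{Aut}(\mf s)$, so has finitely many components. The identity component of $\Lambda_1$ is solvable. Moreover $\Delta\subset\Lambda_1$, because a discrete normal subgroup centralizes the identity component. So $B=\overline{\Lambda_1\KK_1}$ is cocompact in $\KK$, hence compactly generated, and its identity component $B^0$ is solvable by the first fact. The subgroup $\Lambda_1B^0$ is open and dense in $B$, so $\Lambda_1/(\Lambda_1\cap B^0)\simeq B/B^0$ is finitely generated. By the second fact $\Lambda_1\cap B^0$ is compactly generated. Hence so are $\Lambda_1$ and $\Lambda$.\hspace*{\fill}$\Box$

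\section{The bound on the rank}\label{rank}

Let $\cA=\{v\in TM:\omega(v)=1\}=P/\mathrm O(m)$. The bijection $v\mapsto(v\bmod X,\,g(v,v))$ makes each fibre $\cA_x$ a Euclidean affine space of dimension $n-1$, with distance
$$d(v,v')^2=|v-v'|^2+\big(g(v,v)-g(v',v')\big)^2 .$$
The group $G$ acts properly on $\cA$, by isometries between fibres. Fix a section $Z_0$ of $\cA$ and a point $x$, and set $f(\varphi)=(\varphi_*Z_0)(x)\in\cA_x$. Then $d(f(\varphi),f(\varphi\psi))$ is the distance from $Z_0$ to $\psi_*Z_0$ at the point $\varphi^{-1}(x)$. Hence, uniformly in $x$ and $\varphi$,
\begin{equation}\label{coarse}
d(f(\varphi),f(\varphi\psi))\ \text{stays bounded}\iff\psi\ \text{stays in a compact subset of }G.
\end{equation}
This is a form of Gromov's coarse embedding \cite[\S4.1]{Gr}, as used in \cite[\S2]{Fr}.

\begin{prop}\label{bound}
Let $G'$ be a closed subgroup of $G$. Then $\CC(G')=\R$, or $\CC(G')\simeq\Z^k$ with $k\leq n-1$. If $k=n-1$, then $I=G'\cap\ker\CC$ is compact and $G'$ acts cocompactly on $\cA$.
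\end{prop}
\begin{proof}
Assume $\CC(G')\neq\R$. Then $\CC$ is locally constant on $G'$, so $\CC(G')\simeq\Z^k$ for some $k$ by Proposition \ref{cg}. Lift a basis to $\varphi_1,\dots,\varphi_k\in G'$ and put $\varphi^a=\varphi_1^{a_1}\cdots\varphi_k^{a_k}$. By \eqref{coarse} there is a compact set $S\subset G'$ containing $\varphi^{-1}\psi$ whenever $\varphi,\psi\in G'$ satisfy $d(f(\varphi),f(\psi))\leq1$. The set $\CC(S)$ is finite.

The points $f(\varphi^a)$, $a\in\{1,\dots,r\}^k$, lie in a ball of radius $O(r)$. Cover this ball by $O(r^{n-1})$ sets of diameter at most $1$. Each of them corresponds to at most $\#\CC(S)$ values of $a$. So $r^k=O(r^{n-1})$, that is $k\leq n-1$.

Let now $k=n-1$. By Proposition \ref{cg}, $I$ has a compact symmetric generating set $T$ containing $S\cap I$. If $I$ is not compact, pick $\psi_j\in T^{2j}\smallsetminus T^{2j-1}$ for each $j\geq 1$. Then $\psi_i^{-1}\psi_j\notin S$ for $i\neq j$. The same count for the elements $\varphi^a\psi_j$, $j\leq r$, gives $r^n=O(r^{n-1})$. So $I$ is compact.

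It follows that $(\varphi^a)^{-1}\varphi^b$ is bounded if and only if $a-b$ is. Extend $a\mapsto f(\varphi^a)$ to a map $F:\R^{n-1}\to\cA_x$, affine on the simplices of a triangulation of the unit cubes. By \eqref{coarse}, the image of $F$ lies within a distance of $f(G')$ bounded independently of $x$, and $d(F(a),F(b))\to\infty$ as $\|a-b\|\to\infty$. Take $v\in\cA_x$. On a large sphere centred at $0$, the map $a\mapsto F(a)-v$ is homotopic, among nowhere vanishing maps, to $F(a)-F(0)$. Through $F(a)-F(-sa)$, $s\in[0,1]$, it is homotopic to an odd map. By Borsuk's theorem its degree is not zero, so $v$ is a value of $F$. Thus $G'$ moves every point of $\cA$ into a fixed compact neighbourhood of $Z_0$.
\end{proof}

With Remark \ref{covers} we get:

\begin{cor}\label{list}
Let $X$ be defined possibly only up to sign. Then $\CC(\Aff_X(g))$ is $\R$ or is isomorphic to $\Z^k$ with $k\leq n-1$. If it is isomorphic to $\Z^{n-1}$, the same holds on every finite cover of $M$.
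\end{cor}

\section{The special case of plane waves on tori}\label{tori}

On $\R^n=\R\times\R^m\times\R$, with coordinates $(x,y,z)$, consider
$$g_h=2\,\dd x\,\dd z+\langle h(z)\dd y,\dd y\rangle,\qquad X=\partial_x,\qquad\omega=\dd z,$$
where $h$ is a smooth curve of positive definite symmetric matrices. In this section $h$ is $1$-periodic, $Q=\int_0^1h(z)^{-1}\dd z$, and $(M,g)$ is the quotient of $(\R^n,g_h)$ by a lattice of translations $\Gamma$ with $z(\Gamma)=\Z$. A lift $\wdt\varphi$ of a diffeomorphism of $M$ differs by a bounded map from a linear automorphism $B$ preserving $\Gamma$, which we call its linear part.

\begin{lem}\label{forms}
Let $\varphi\in\Aff_X(g)$ and $C=\CC(\varphi)$. There are $\eps=\pm1$, $t\in\R$, $p\in\R^m$ and a matrix $A$ with $A^{T}h(\eps z+t)A=h(z)$, such that
\begin{equation}\label{map}
\wdt\varphi(x,y,z)=\big(\eps(x-\langle p,Ay\rangle+e(z)),\ Ay+b(z),\ \eps z+t\big),
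\end{equation}
where $b'(z)=h(\eps z+t)^{-1}p$ and $2e'=C-\langle p,b'\rangle$. The linear part is
\begin{equation}\label{linear}
B(x,y,z)=\big(\eps(x-\langle p,Ay\rangle+\tfrac12(C-\langle p,Qp\rangle)z),\ Ay+zQp,\ \eps z\big).
\end{equation}
Conversely, any such map \eqref{map} pulls $g_h$ back to $g_h+C\dd z^2$, and conjugates the translation by $\gamma$ to the translation by $B\gamma$ whenever $z(\gamma)\in\Z$. In particular it descends to $M$ if $B\Gamma=\Gamma$.
\end{lem}
\begin{proof}
The map $\wdt\varphi$ multiplies $\partial_x$ and $\dd z$ by the same sign $\eps$. It induces isometries between the Euclidean spaces $\{z=\mathrm{const}\}/\R\partial_x$. So it reads $(\eps(x+u(y,z)),A(z)y+b(z),\eps z+t)$. As $\wdt\varphi-B$ is bounded, $A$ is constant. The $\dd y\,\dd z$ terms of $\wdt\varphi^*g_h=g_h+C\dd z^2$ give $u=-\langle p(z),Ay\rangle+e(z)$ with $p(z)=h(\eps z+t)b'(z)$, and $p$ is constant for the same reason. The remaining terms give the conditions on $A$ and $e$. The other assertions follow, since $b'$ and $e'$ are $1$-periodic with means $Qp$ and $\frac12(C-\langle p,Qp\rangle)$.
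\end{proof}

Averaging $h^{-1}$ gives $A^TQ^{-1}A=Q^{-1}$. Hence $B^*g_0=g_0+C\dd z^2$, where $g_0=g_{Q^{-1}}$ is a flat metric. We write $B_{p,C}$ for \eqref{linear} when $\eps=1$ and $A=\Id$. The $B_{p,C}$ form a group isomorphic to $\R^{m+1}$, and we denote by $\BB$ the subgroup preserving $\Gamma$.

For $\ell>0$, $a\in\R$ and $\theta\in\R^m$, let $\Gamma_{\ell,a,\theta}$ be the lattice generated by $\ell\Z\times\Z^m\times\{0\}$ and $(a,\theta,1)$. Applying \eqref{linear} to the generators, we see that $B_{p,C}$ preserves it if and only if
\begin{equation}\label{conditions}
p\in\ell\Z^m,\qquad Qp\in\Z^m,\qquad C\in2\langle p,\theta\rangle+\langle p,Qp\rangle+2\ell\Z .
\end{equation}

\begin{prop}\label{torusmax}
One has $\im\CC\simeq\Z^{n-1}$ if and only if, after a change of coordinates preserving the form of the metric, $\Gamma=\Gamma_{\ell,a,\theta}$ where
\begin{equation}\label{arith}
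\ell Q\ \text{has rational entries,\quad and\quad $1,\theta_1,\dots,\theta_m$ are linearly independent over }\Q .
\end{equation}
In this case every element of $\ker\CC$ lifts to a map $v\mapsto\pm v+\mathrm{const}$.
\end{prop}
\begin{proof}
The group $\im\CC$ is countable, as $C$ is determined by $B$. Let first $\Gamma=\Gamma_{\ell,a,\theta}$. By \eqref{conditions}, $\BB$ has rank $m+1$ exactly when $\ell Q$ is rational. The values of $C$ on $\BB$ then span the $\Q$-space $\ell(\Q+\sum\Q\theta_i)$. So \eqref{arith} holds if and only if $C(\BB)$ has rank $m+1=n-1$. With Corollary \ref{list}, this proves sufficiency.

Assume now $\im\CC\simeq\Z^{m+1}$. The linear parts with $\eps=1$ form a discrete group of isometries of the Euclidean space $\cA_0\simeq\R^{m+1}$ attached to $g_0$ at the origin. Its translation subgroup is $\BB$, and it has a quotient isomorphic to $\Z^{m+1}$. By Bieberbach's theorems it is cocompact, and $\BB$ is a lattice of finite index in it. So $C(\BB)$ has rank $m+1$, and $C$ is injective on $\BB$.

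Take $B_{p,C}\in\BB$ with $p\neq0$. Then $B_{p,C}-\Id$ maps $\Gamma\cap\{z=0\}$ onto a non zero subgroup of $\Gamma\cap\R\partial_x$. After a linear change of $y$, $\Gamma$ therefore has a basis $(\ell,0,0)$, $(q_i,e_i,0)$, $(a,\theta,1)$, where $(e_i)$ is the canonical basis of $\R^m$. Conjugating by an isometry \eqref{map} with $t=0$ and linear part $B_{q,0}$ makes the $q_i$ vanish. So $\Gamma$ has the announced form, and \eqref{arith} holds by the first paragraph.

Finally let $B$ be the linear part of an element of $\ker\CC$. Conjugation by $B$ preserves $\BB$ and the injective morphism $C$, so it is trivial on $\BB$. It replaces $Qp$ by $\eps AQp$, hence $A=\eps\Id$. Thus $\eps B$ lies in $\BB\cap\ker C$, so $B=\eps\Id$, and \eqref{map} gives the last claim.
\end{proof}

\section{Manifolds of maximal rank}\label{maximal}

\begin{prop}\label{rigid}
If $\CC(G)\simeq\Z^{n-1}$, then a finite cover of $(M,g)$ is the quotient of some $(\R^n,g_h)$ by a lattice of translations, with $X=\partial_x$.
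\end{prop}
\begin{proof}
{\bf (i) The universal cover is a plane wave.} By Proposition \ref{bound}, $G$ is cocompact on $P$, so the components of $R$ and $DR$ are bounded on $P$. They are polynomial on each $U$-orbit, hence $U$-invariant. So the covariant tensors $R$ and $DR$ are annihilated by the endomorphisms $N_v=\omega\otimes v-v^\flat\otimes X$, $v\in X^\perp$. They also vanish when one argument is $X$. Take $Z\in\cA$ and $Y_i\in X^\perp$. Evaluating $N_v\cdot R$ on $(Z,Y_1,Y_2,Y_3)$ and on $(Z,Y_1,Z,Y_2)$ gives
$$R(v,Y_1,Y_2,Y_3)=0,\qquad R(Z,Y_2,v,Y_1)+R(Z,Y_1,v,Y_2)=0 .$$
So $R(Z,\cdot,\cdot,\cdot)$ is alternating on $X^\perp$, hence zero there by the Bianchi identity. Thus $R(Y_1,Y_2)=0$, that is, $M$ is a pp-wave. By \cite[Theorem A]{LS}, the universal cover of a compact pp-wave is $\R^n$ with a metric $2\,\dd x\,\dd z+F(y,z)\dd z^2+\langle\dd y,\dd y\rangle$ and $X=\partial_x$.

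Evaluating $N_v\cdot DR$ on $(Z;Z,Y_1,Z,Y_2)$ gives $(D_vR)(Z,Y_1,Z,Y_2)=0$. This says that the third derivatives of $F$ in $y$ vanish. The terms of degree $1$ and $0$ in $y$ are removed by a substitution $(x,y)\mapsto(x-\langle\beta'(z),y\rangle+\gamma(z),y+\beta(z))$, where $\beta$ solves a linear differential equation and $\gamma$ is a primitive. So
$$\wdt g=2\,\dd x\,\dd z+\langle\Sigma(z)y,y\rangle\dd z^2+\langle\dd y,\dd y\rangle,\qquad\Sigma(z)\text{ symmetric}.$$

Let $V$ be the $2m$-dimensional space of solutions of $\xi''=\Sigma\xi$, with the symplectic form $\Omega(\xi,\eta)=\langle\xi,\eta'\rangle-\langle\xi',\eta\rangle$. Let $\wdt\cA$ be the lift of $\cA$ to $\wdt M$. The geodesic with velocity $v\in\wdt\cA$ projects in the $(y,z)$-space to the graph of some $\xi_v\in V$. Each $\xi\in V$ defines a Killing field
$$K_\xi=\textstyle\sum\xi_i(z)\partial_{y_i}-\langle\xi'(z),y\rangle\partial_x,\qquad[K_\xi,K_\eta]=-\Omega(\xi,\eta)X,\qquad\wdt g(K_\xi,v)=\Omega(\xi,\xi_v).$$

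Let $\widehat G$ be the group of diffeomorphisms of $\wdt M$ preserving $X$, and preserving $\wdt g$ modulo $\R\,\dd z^2$. The $\partial_{y_i}$ are parallel modulo $X$, and $\widehat G$ permutes the above graphs. So $\varphi\in\widehat G$ acts by
$$(y,z)\mapsto(A_\varphi y+\eta_\varphi(z+t_\varphi),\,z+t_\varphi),\qquad t_\varphi\in\R,\quad A_\varphi\in\mathrm O(m),\quad\eta_\varphi\in V .$$
It acts on $V$ by $\xi\mapsto L_\varphi\xi+\eta_\varphi$, where $L_\varphi\xi=A_\varphi\xi(\cdot-t_\varphi)$. The map $L_\varphi$ is symplectic, and is bounded when $t_\varphi$ is. The surjection $\wdt\cA\to\R\times V$, $v\mapsto(z,\xi_v)$, is equivariant. The Killing field $\varphi_*K_\xi-K_{L_\varphi\xi}$ is collinear to $X$, hence a constant multiple of $X$. Pairing it with $\varphi_*v$, where $\xi_v=0$, we find
\begin{equation}\label{push}
\varphi_*K_\xi=K_{L_\varphi\xi}-\Omega(L_\varphi\xi,\eta_\varphi)X .
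\end{equation}

{\bf (ii) We make the rotation parts commute.} The morphism $\varphi\mapsto(t_\varphi,A_\varphi)$ has a solvable kernel $\widehat N$. Its image is the closed subgroup of $\R\times\mathrm O(m)$ defined by $\Sigma(\cdot+t)A=A\Sigma$. So $\widehat G$ is amenable, and so is its discrete subgroup $\pi_1(M)$.

By Proposition \ref{bound}, $I=G\cap\ker\CC$ is compact. Let $G_1$ be the kernel of the action of $G$ on the semisimple part of the Lie algebra of $I$. Then $G_1I$ has finite index in $G$, so $\CC(G_1)$ has rank $n-1$. Moreover $G_1\cap I$ is virtually abelian. Hence the preimage $\Lambda_1\subset\widehat G$ of $G_1$ is amenable as an abstract group. By the Tits alternative \cite{Ti}, its image in $\mathrm O(m)$ is virtually solvable. The closure of this image thus has a torus $T$ as identity component. Set
$$\Gamma=\{\gamma\in\pi_1(M):A_\gamma\in T\},\qquad\Lambda=\{\varphi\in\widehat G:\varphi\Gamma\varphi^{-1}=\Gamma,\ A_\varphi\in T\},\qquad\Lambda_0=\Lambda\cap\ker\CC .$$
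Then $\wdt M/\Gamma$ is a finite cover of $M$, and $\Lambda$ contains a finite index subgroup of $\Lambda_1$. By Corollary \ref{list}, $\CC(\Lambda)\simeq\Z^{n-1}$. Apply Proposition \ref{bound} to $\Lambda/\Gamma$. It shows that $\Lambda_0$ acts properly on $\wdt M$, and that $\Lambda$ acts cocompactly on $\wdt\cA$, hence on $\R\times V$.\medskip

{\bf (iii) We find a Lagrangian space of invariant Killing fields.} Let $W\subset V$ be the span of the $\eta_\varphi$, $\varphi\in\Lambda_0\cap\widehat N$. For $\varphi,\psi\in\Lambda$ the commutator lies in $\Lambda_0\cap\widehat N$, so
$$(L_\varphi-\Id)\eta_\psi\equiv(L_\psi-\Id)\eta_\varphi\pmod W.$$
By cocompactness, each $\xi\in V$ is at a bounded distance from some $\eta_\psi$ with $t_\psi$, hence $L_\psi$, bounded. So for fixed $\varphi$ the linear map $L_\varphi-\Id:V\to V/W$ has bounded image, and therefore
\begin{equation}\label{unip}
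(L_\varphi-\Id)V\subset W\qquad\text{for all }\varphi\in\Lambda .
\end{equation}
Let $\Pi\subset\R\times V$ be the span of the pairs $(t_\varphi,\eta_\varphi)$, $\varphi\in\Lambda_0$, and $W_1=\{\xi:(0,\xi)\in\Pi\}\supset W$. By \eqref{unip} these pairs form a group modulo $W$. Their set is also invariant under a group of translations spanning $W$. A subgroup of a vector space is cocompact in its span, so every point of $\Pi$ is at a bounded distance from such a pair.

We claim that a non zero $\xi\in W_1$ vanishes nowhere. Choose $\varphi_j\in\Lambda_0$ with $t_{\varphi_j}$ and $\eta_{\varphi_j}-j\xi$ bounded. If $\xi(z_0)=0$, the points $\varphi_j(0,0,z_0-t_{\varphi_j})$ have bounded coordinates $y$ and $z$. Composing $\varphi_j$ with the flow of $X$, which lies in $\Lambda_0$, we make their coordinate $x$ zero. By properness $(\varphi_j)$ is bounded, whereas $(\eta_{\varphi_j})$ is not. This proves the claim, and it follows that $\dim W_1\leq m$.

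Let now $\xi$ be in the symplectic orthogonal $W_1^\Omega$. By \eqref{unip}, $L_\varphi\xi=\xi$ for all $\varphi\in\Lambda$. The linear form $(t,\eta)\mapsto\Omega(\xi,\eta)$ on $\Pi$ vanishes where $t=0$, so it equals $ct$ for some $c$. By \eqref{push}, $K_\xi-czX$ is $\Lambda_0$-invariant. Its flow commutes with $\Gamma$, so it lies in $\Lambda\cap\widehat N$, and at time $s$ it has $\CC=-2cs$ and $\eta=s\xi$. As $\CC(\Lambda)\neq\R$ we get $c=0$, and then $\xi\in W$. Hence $W_1^\Omega\subset W\subset W_1$. Since $\dim W_1\leq m$, the three spaces coincide and are Lagrangian.\medskip

{\bf (iv) Conclusion.} A basis of $W$ gives $\Gamma$-invariant Killing fields $K_1,\dots,K_m$. Together with $X$ they commute and span $X^\perp$ everywhere. Let $Z$ be the lightlike field orthogonal to the $K_i$ with $\omega(Z)=1$. Being unique, it is invariant under $\Gamma$ and under the flows of $X$ and the $K_i$. The commuting frame $(X,K_1,\dots,K_m,Z)$ is complete, since it descends to a compact manifold. It identifies $\wdt M$ with $\R^n$, $\Gamma$ with a lattice of translations, and $\wdt g$ with $g_h$, where $h_{ij}=\wdt g(K_i,K_j)$.
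\end{proof}

\section{The affine vector fields}\label{fields}

Here $(M,g)$ is an arbitrary compact Lorentzian manifold. For $n=3$, the next bound is part of \cite[Proposition 6.6]{BM}.

\begin{prop}\label{yano}
One has $\dim\Aff(g)-\dim\Isom(g)\leq(n-1)/2$.
\end{prop}
\begin{proof}
For an affine field $K$, the self adjoint part $E_K$ of $DK$ is parallel. If $F$ is parallel and self adjoint, then $\operatorname{div}(FK)=\tr(FE_K)$ is constant, so
\begin{equation}\label{trace}
\tr(FE_K)=0.
\end{equation}
Taking for $F$ the powers of $E_K$, we see that $E_K$ is nilpotent. Suppose $E_K\neq0$. Its last non zero power has an isotropic image, so equals $\pm X^\flat\otimes X$, with $X$ lightlike and parallel up to sign. The map induced by $E_K$ on the Euclidean space $X^\perp/\R X$ is nilpotent and self adjoint, hence zero. So $\Lie_Kg$ vanishes on $X^\perp$. As it is traceless,
\begin{equation}\label{WK}
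\Lie_Kg=\omega\otimes W_K^\flat+W_K^\flat\otimes\omega\qquad\text{with }W_K\perp X .
\end{equation}
Passing to a double cover does not decrease the quantity to be bounded, so we assume $X$ globally defined. Let $K'$ be another affine non Killing field, with $E_{K'}^j=\pm X'^\flat\otimes X'$. Apply \eqref{trace} to $K'$ and $F=F_0E_{K'}^{j-1}+E_{K'}^{j-1}F_0$, where $F_0=X^\flat\otimes X$. It gives $g(X,X')=0$, so $X'$ is collinear to $X$. Therefore \eqref{WK} holds for all affine fields with the same $X$, and $W_K$ belongs to the space $\mathcal P$ of parallel fields orthogonal to $X$. Let $\mathcal K$ be a complement of the Killing fields in the affine fields. Then $\dim\mathcal K\leq\dim\mathcal P$.

For $W\in\mathcal P$, the form $\Lie_KW^\flat=\dd(g(K,W))$ is parallel and exact, hence zero. So $g(K,W)$ is constant, and
\begin{equation}\label{DWK}
D_WK=[W,K]=g(W_K,W)X.
\end{equation}
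The derivative $K\cdot g(K,K)=2\omega(K)g(W_K,K)$ is constant, hence zero. If $\omega(K)\neq0$, this identity for $K$ and for $K+W_K$ gives $g(W_K,K)=0$ and $|W_K|=0$, so $W_K=0$. Thus the fields of $\mathcal K$ are orthogonal to $X$. As $\mathcal P/\R X$ is Euclidean, we may add elements of $\mathcal P$ to a basis of $\mathcal K$ and assume $\mathcal K\perp\mathcal P$.

We claim that a non zero $K\in\mathcal K$ is nowhere collinear to $X$. Otherwise, on the compact set where $K=aX$, choose a point $x$ where $a$ is maximal. Subtracting a constant multiple of $X$, we assume that this maximum is $0$. If $D_vK=X$ for some $v\in T_xM$, then the Jacobi field $K$ equals $tX$ along the geodesic $\exp(tv)$, which contradicts maximality. So $X\notin\im(DK)_x$. By \eqref{DWK}, $|W_K|=0$, that is $W_K=cX$. There is also a vector $Z$ orthogonal to $\im(DK)_x$ with $\omega(Z)=1$. Then $c=g(D_ZK,Z)=0$, so $K$ is Killing, which is absurd.

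Thus $\mathcal K$ injects into $\mathcal P_x^\perp/\R X$ at any point $x$, and $\dim\mathcal K\leq n-1-\dim\mathcal P\leq n-1-\dim\mathcal K$.
\end{proof}

\section{Assembling the results}\label{results}

Recall that $(M,g)$ is a compact connected Lorentzian manifold of dimension $n=m+2\geq3$. No orientability is assumed. Table \ref{table} summarizes the three theorems.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
$(M,g)$&$\Aff(g)/\Isom(g)$\\
\hline\hline
Indecomposable, no parallel lightlike $\pm X$&trivial\\
\hline
Indecomposable torus of Theorem \ref{th_max}&$\Z^{n-1}$\\
\hline
Any other indecomposable manifold&$\R$, or $\Z^k$ with $0\leq k\leq n-2$\\
\hline
No Euclidean factor&one of the above, up to finite index\\
\hline
Arbitrary&of dimension at most $\lfloor(n-1)/2\rfloor$\\
\hline
\end{tabular}
\caption{\label{table}Affine maps modulo isometries in dimension $n\geq3$.}
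\end{table}

\begin{te}\label{th_list}
If $(M,g)$ is indecomposable, then $\Isom(g)$ is normal in $\Aff(g)$, and the Lie group $\Aff(g)/\Isom(g)$ is isomorphic to $\R$ or to $\Z^k$ with $0\leq k\leq n-1$. For every $n\geq3$, each of these groups occurs.
\end{te}
This follows from Proposition \ref{reduce}(i) and Corollary \ref{list}. The examples are in Section \ref{examples}.

\begin{te}\label{th_max}
Let $(M,g)$ be indecomposable. Then $\Aff(g)/\Isom(g)\simeq\Z^{n-1}$ if and only if $(M,g)$ is isometric to the quotient of
$$\big(\R\times\R^m\times\R,\ \ 2\,\dd x\,\dd z+\langle h(z)\dd y,\dd y\rangle\big)$$
by the lattice of translations generated by $\ell\Z\times\Z^m\times\{0\}$ and $(a,\theta,1)$, where $\ell>0$, $h$ is $1$-periodic, the matrix $\ell\int_0^1h^{-1}$ is rational, and $1,\theta_1,\dots,\theta_m$ are linearly independent over $\Q$.
\end{te}
\begin{proof}
Sufficiency follows from Propositions \ref{reduce}(i) and \ref{torusmax}. Conversely, by Proposition \ref{reduce}(i), Corollary \ref{list} and Proposition \ref{rigid}, the universal cover is some $(\R^n,g_h)$, and $\pi_1(M)$ has a normal subgroup $\Gamma$ of finite index which is a lattice of translations. The curve $h$ is not constant, since otherwise the holonomy of $M$ would be finite and would fix a timelike line. So the group $z(\Gamma)$, which consists of periods of $h$, is discrete. Rescaling $x$ and $z$, we get $z(\Gamma)=\Z$.

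By Corollary \ref{list} and the last assertion of Proposition \ref{torusmax}, the elements of $\pi_1(M)$ read $v\mapsto\pm v+\mathrm{const}$. As they act freely, they are translations. Thus $\pi_1(M)$ is itself a lattice and, after another rescaling, Proposition \ref{torusmax} applies to $M$.
\end{proof}

\begin{te}\label{th_general}
For any $(M,g)$ one has $\dim\Aff(g)-\dim\Isom(g)\leq\lfloor(n-1)/2\rfloor$, and equality occurs for every $n\geq3$. If $\Isom(g)$ has infinite index in $\Aff(g)$, then:\medskip

-- either $(M,g)$ has a Euclidean factor,\medskip

-- or it has a parallel lightlike field $X$, defined up to sign, such that $\Aff_X(g)$ has finite index in $\Aff(g)$ and $\Aff_X(g)/(\Aff_X(g)\cap\Isom(g))$ is $\R$ or $\Z^k$ with $1\leq k\leq n-1$.
\end{te}
The inequality is Proposition \ref{yano}, and equality is obtained in Section \ref{examples}. The alternative follows from Proposition \ref{reduce}(ii) and Corollary \ref{list}.

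\begin{rem}
For $n=3$, Theorem \ref{th_list} gives back the four groups of \cite[Theorem 7.3]{BM}, and Theorem \ref{th_max} is case (7) of that theorem. For $n\geq4$ we list the metrics only in the extremal case. We do not determine the discrete part of $\Aff(g)/\Isom(g)$ when there is a Euclidean factor; the last example below shows that other phenomena appear there.
\end{rem}

\section{Examples}\label{examples}

{\bf All the groups occur.} Take $h=\rho(z)^2\Id$, where $\rho>0$ is $1$-periodic and non constant, with $\int_0^1\rho^{-2}=2$. Thus $Q=2\Id$. At a point where $\rho''\neq0$, $R(\partial_z,\partial_{y_i})$ is a non zero multiple of $\omega\otimes\partial_{y_i}-\partial_{y_i}^\flat\otimes X$. A subspace invariant under these maps is either the whole space or contained in $X^\perp$. So every quotient of $(\R^n,g_h)$ is indecomposable, and for the compact quotients below $\Aff(g)/\Isom(g)\simeq\im\CC$.\medskip

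-- Take $\Gamma=\Gamma_{1,0,\theta}$. By \eqref{conditions}, $\im\CC$ contains $2(\Z+\sum\Z\theta_i)$. Conversely, let a map \eqref{linear} preserve $\Gamma$. Since $x(\Gamma)=\Z$ and $A$ is orthogonal, we get $A^Tp\in\Z^m$ and $C/2\in\langle A^Tp,\theta\rangle+\Z$. So $\im\CC=2(\Z+\sum\Z\theta_i)$. This gives $\Z^k$ for $1\leq k\leq n-1$ and, after rescaling $X$, every non zero subgroup of $\R$ with at most $n-1$ generators.\medskip

-- Take a lattice with $z(\Gamma)=\Z$ and $\Gamma\cap\R\partial_x=\{0\}$. A map \eqref{linear} preserving $\Gamma$ has eigenvalues of modulus $1$, which are roots of unity by Kronecker's theorem. So one of its powers is some $B_{p,C}$. The condition on $\Gamma$ forces first $p=0$, then $C=0$. Hence $\im\CC=\{0\}$.\medskip

-- Take the group generated by $\Z^{m+1}\times\{0\}$ and an isometry \eqref{map} with $\eps=1$, $A=\Id$, $t=1$, $p=e_1$ and $C=0$. The quotient is a torus bundle over the circle. The field $K=\partial_{y_1}-z\partial_x$ descends to it and $\Lie_Kg=-2\,\dd z^2$. So $\im\CC=\R$, as in \cite[Section 8]{BM}.\medskip

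{\bf The bound on the dimension is attained.} Write $n=2d+2$ or $n=2d+3$. Consider the nilpotent Lie algebra with basis $X,Z,W_1,\dots,W_d,K_1,\dots,K_d$, together with $K_0$ if $n$ is odd, and with non zero brackets
$$[W_i,Z]=K_i,\qquad[K_i,W_i]=X\quad(1\leq i\leq d),\qquad[K_0,Z]=X .$$
Its structure constants are rational, so its simply connected group has a cocompact lattice. On the quotient take the metric for which $X$ and $Z$ are lightlike, $g(X,Z)=1$, and the other left invariant fields of the basis are orthonormal and orthogonal to $X$ and $Z$. The maps $\operatorname{ad}X$ and $\operatorname{ad}W_i$ are skew, and the forms $X^\flat$ and $W_i^\flat$ vanish on brackets. So $X$ and the $W_i$ are Killing fields with closed dual forms, hence parallel. The tensors
$$\Lie_{K_i}g=-(\omega\otimes W_i^\flat+W_i^\flat\otimes\omega),\qquad\Lie_{K_0}g=-2\omega^2$$
are therefore parallel and linearly independent, and there are $\lfloor(n-1)/2\rfloor$ of them.\medskip

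{\bf Euclidean factors allow dilations.} Endow $\R^5$ with $2\,\dd x\,\dd z+\rho(z)^2\dd y^2+\dd u^2+\dd v^2$, and let $\lambda=(3+\sqrt5)/2$. The map
$$(x,y,z,u,v)\mapsto(\lambda^2x,\lambda y,z,\lambda^{-1}u,\lambda^{-2}v)$$
is affine. It preserves a lattice in each of the planes $(y,u)$ and $(x,v)$, so it descends to a $5$-torus. There it dilates $X$ and is a proper homothety of the non flat Lorentzian factor. So the hypothesis of Proposition \ref{reduce}(ii) cannot be dropped, even for the action on that factor.

\end{document}
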